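\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\title{OPTIMAL BOUNDS ON IMPURITY EFFECTS IN\\ ``ODD-PAIRING'' SUPERCONDUCTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive bounds on the effect of disorder in superconductors with a gap odd in $k-k_F$, valid for every static pairing interaction. For any momentum-independent self-energy with electron-hole symmetry, a pairing instability requires the momentum distribution to be steeper at the Fermi level than the Fermi function at the clean transition temperature $T_{c0}$. For a wide band we find the exact range of possible values of $T_c$ at each scattering rate $\gamma$. The critical rate obeys $\omega_c\cot[\frac{\pi}{2}\tanh(\omega_c/2T_{c0})]\le\gamma_c\le 4T_{c0}/\pi$, where $\omega_c$ is the cutoff of the interaction. For an arbitrary symmetric band and impurities of arbitrary strength, the self-consistent $t$-matrix theory gives $\gamma_c\le 16T_{c0}/3\pi$. None of these bounds can be improved. The nonlinear $t$-matrix equations have no odd solution where the normal state is linearly stable, so a first-order transition cannot evade the upper bounds.
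\end{abstract}

Mila and Abrahams \cite{MA} observed that a point-like repulsion of electrons, however strong, does not prevent superconductivity if the gap is an odd function of the energy $\xi$ counted from the Fermi level. A constant added to the interaction $V$ (taken here positive for attraction) has no effect on those solutions of
\begin{equation}
\Delta(\xi)=\int d\xi'\,N(\xi')V(\xi,\xi')\frac{\Delta(\xi')}{2E'}\tanh\frac{E'}{2T},
\qquad E'=\sqrt{\xi'^2+|\Delta(\xi')|^2},
\label{bcs}
\end{equation}
for which $\Delta(-\xi)=-\Delta(\xi)$. Kuchinskii and Sadovskii \cite{KS} showed that this state is fragile. For their model interaction, normal impurities destroy it at a scattering rate $\gamma_c$ of the order of $T_{c0}$ or smaller, and $\gamma_c/T_{c0}\to4/\pi$ at infinite coupling. The limiting curve $T_c(\gamma)$ at infinite coupling was derived in Ref.~\cite{KSE}, where a second interaction was also treated numerically. The Ginzburg--Landau expansion was obtained in Ref.~\cite{KPS}. All this work uses the Born approximation and a constant density of states. In the related problem of $d$-wave pairing, weak-coupling theory gives the Abrikosov--Gor'kov curve at any impurity strength \cite{AG,ABGH}, and band-structure effects have been computed for particular models \cite{Feh,Mar}.

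These results leave open whether another interaction, another band or stronger impurities could make odd pairing robust. We are not aware of a bound that covers all three possibilities. Below we obtain such bounds and show that they are optimal.

Let the density of states $N(\xi)$ be any even function with $0<\int d\xi\,N/(1+\xi^2)<\infty$. Narrow bands and van Hove singularities are allowed. We write $(\phi,\chi)=\int d\xi\,N\phi^*\chi$. The kernel $V(\xi,\xi')=V(-\xi,-\xi')$ is Hermitian. We assume that its restriction to odd functions is a bounded operator which vanishes unless $|\xi|,|\xi'|\le\omega_c$. It need not be separable, smooth or of one sign, and in the upper bounds $\omega_c$ may be infinite.

Consider point-like impurities with potentials $U_j$ and concentrations $c_j$ in the self-consistent $t$-matrix approximation \cite{ABGH}. To preserve electron-hole symmetry we take the two signs of each $U_j$ equally probable. In the Born and unitary limits this restriction is unnecessary. For an odd gap the anomalous local Green's function vanishes, so that only the frequencies $\omega_n=(2n+1)\pi T$, $n\ge0$, are renormalized:
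\begin{gather}
\tilde\omega_n=\omega_n+\sigma(\rho_n),\qquad
\rho_n=\int\frac{d\xi\,N(\xi)\,\tilde\omega_n}{\tilde\omega_n^2+\xi^2+|\Delta(\xi)|^2},\qquad
\sigma(\rho)=\sum_j\frac{c_jU_j^2\rho}{1+U_j^2\rho^2},
\label{tm}\\
\Delta=VK_\Delta\Delta,\qquad
K_\Delta(\xi)=2T\sum_{n\ge0}\frac{1}{\tilde\omega_n^2+\xi^2+|\Delta(\xi)|^2}.
\label{nl}
\end{gather}
Here $\tilde\omega_n>0$, and $V$ denotes the integral operator of Eq.~(\ref{bcs}). The Born limit is $\sigma=cU^2\rho$ and the unitary limit is $\sigma=c/\rho$.

We denote the normal-state value of $\tilde\omega_n$ by $W_n$. The linearized gap equation is then
\begin{equation}
\Delta=VK\Delta,\qquad K(\xi)=2T\sum_{n\ge0}\frac1{W_n^2+\xi^2},\qquad W_n\ge\omega_n .
\label{lin}
\end{equation}
This form is more general than Eq.~(\ref{tm}). Any momentum-independent vertex correction acts on the gap only through $\int d\xi\,N\Delta/(W_n^2+\xi^2)$, which is zero at every frequency. The inequality $W_n\ge\omega_n$ is just causality. Thus Eq.~(\ref{lin}) also holds at any disorder in the coherent potential approximation \cite{Mar}, and with local correlations treated by dynamical mean-field theory \cite{GKKR}, provided electron-hole symmetry is kept. We first use nothing about $W_n$ except $W_n\ge\omega_n$.

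The normal state is unstable when the spectrum of $K^{1/2}VK^{1/2}$ on odd functions extends above unity (see Ref.~\cite{HHSS} for the clean case). Equivalently,
\begin{equation}
(\phi,V\phi)>(\phi,K^{-1}\phi)
\label{inst}
\end{equation}
for some odd $\phi$ supported in $|\xi|\le\omega_c$. We define $T_c$ as the supremum of the temperatures at which this happens, and put $T_c=0$ if there are none. Condition (\ref{inst}) remains true if $K$ is increased pointwise, whatever the sign of $V$. For $W_n=\omega_n$ the function $K$ becomes
\begin{equation}
K_0(\xi;T)=\frac1{2\xi}\tanh\frac{\xi}{2T},
\end{equation}
which decreases continuously with $T$. Hence (\ref{inst}) holds with $K_0$ exactly for $T<T_{c0}$. We assume $T_{c0}>0$.

To compare the two problems, define an effective temperature $\Theta(\xi)$ by
\begin{equation}
K(\xi)=K_0\bigl(\xi;\Theta(\xi)\bigr),\qquad \Theta(0)=\frac1{4K(0)} .
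\label{theta}
\end{equation}
Since $0<K\le K_0(\xi;T)$, this defines a smooth even function $\Theta\ge T$. Its meaning is simple. Summing the Green's function $(iW_n-\xi)^{-1}$ over positive and negative frequencies gives the momentum distribution $n(\xi)=\frac12-\xi K(\xi)=[e^{\xi/\Theta(\xi)}+1]^{-1}$.

Our bounds rest on the following property: \emph{for any sequence $W_n\ge\omega_n$, the function $\Theta(\xi)$ is nondecreasing in $|\xi|$.} To prove it, fix $\xi>0$ and introduce
\begin{equation}
f(\tau)=2T\sum_{n\ge0}\frac{\cos\omega_n\tau}{W_n^2+\xi^2},\qquad 0\le\tau\le\frac1{2T},
\end{equation}
so that $f(0)=K$. For $W_n=\omega_n$ this is the standard sum $\sinh[\xi(1/2T-\tau)]/[2\xi\cosh(\xi/2T)]$. Because $\cosh\xi\tau-\cos\omega_n\tau\ge0$, we can compare with that case term by term:
\begin{equation}
K\cosh\xi\tau-f(\tau)=2T\sum_{n\ge0}\frac{\cosh\xi\tau-\cos\omega_n\tau}{W_n^2+\xi^2}
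\le2T\sum_{n\ge0}\frac{\cosh\xi\tau-\cos\omega_n\tau}{\omega_n^2+\xi^2}=\frac{\sinh\xi\tau}{2\xi}.
\label{key}
\end{equation}
The temperature has dropped out of the right-hand side. With $y=\xi/2\Theta(\xi)$ we have $K=\tanh y/2\xi$, and Eq.~(\ref{key}) becomes
\begin{equation}
f(\tau)\ge\frac{\sinh(y-\xi\tau)}{2\xi\cosh y}.
\label{fb}
\end{equation}
This lower bound is nonnegative for $\tau\le y/\xi$, and $y/\xi=1/2\Theta\le1/2T$. The functions $\cos\omega_n\tau$ are orthogonal on $[0,1/2T]$, with squared norm $1/4T$. Parseval's identity and Eq.~(\ref{fb}) therefore give
\begin{align}
-\frac{dK}{d\xi}&=4\xi T\sum_{n\ge0}\frac1{(W_n^2+\xi^2)^2}=4\xi\int_0^{1/2T}f^2\,d\tau
\ge\int_0^{y/\xi}\frac{\sinh^2(y-\xi\tau)}{\xi\cosh^2y}\,d\tau\nonumber\\
&=\frac1{2\xi^2}\left(\tanh y-\frac{y}{\cosh^2y}\right)=-\frac{\partial K_0}{\partial\xi}(\xi;\Theta).
\label{pars}
\end{align}
On the other hand, differentiating Eq.~(\ref{theta}) gives $dK/d\xi=\partial K_0/\partial\xi+\Theta'\,\partial K_0/\partial\Theta$, where $\partial K_0/\partial\Theta<0$. It follows that $\Theta'\ge0$, as claimed. The passage from a series to an antiperiodic function is familiar from Carlson--Landau inequalities \cite{ILLZ}. The consequence $1-2n(\xi)\le\tanh[2\xi|n'(0)|]$ for $\xi>0$ resembles correlation inequalities for Ising ferromagnets \cite{DSS}. No result of those papers is used here.

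For $|\xi|\le\omega_c$ we now have $K_0(\xi;\Theta(\omega_c))\le K(\xi)\le K_0(\xi;\Theta(0))$. Substitution in (\ref{inst}) yields our main result. \emph{For every interaction and every self-energy of the form (\ref{lin}), an instability at temperature $T$ requires $\Theta(0)<T_{c0}$, that is,}
\begin{equation}
-n'(0)=2T\sum_{n\ge0}\frac1{W_n^2}>\frac1{4T_{c0}},
\label{nec}
\end{equation}
\emph{and an instability is guaranteed if $\Theta(\omega_c)<T_{c0}$, that is, if}
\begin{equation}
2T\sum_{n\ge0}\frac1{W_n^2+\omega_c^2}>\frac1{2\omega_c}\tanh\frac{\omega_c}{2T_{c0}} .
\label{suf}
\end{equation}
The interaction enters these conditions only through $T_{c0}$ and $\omega_c$.

Both conditions are optimal whenever $N(\xi)>0$ for $|\xi|<\omega_c$. Take $V=\lambda u(\xi)u(\xi')$ with real odd $u$, and fix $\lambda$ by $\lambda^{-1}=(u,K_0(\cdot\,;T_{c0})u)$, so that the clean transition temperature is $T_{c0}$. For this kernel (\ref{inst}) is equivalent to
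\begin{equation}
\int d\xi\,Nu^2D>0,\qquad D(\xi)=K(\xi)-K_0(\xi;T_{c0}),
\label{sep}
\end{equation}
and $D(\xi)$ has the sign of $T_{c0}-\Theta(\xi)$. If (\ref{nec}) holds, a function $u$ concentrated near $\xi=0$ gives an instability. If the strict reverse of (\ref{suf}) holds, a function $u$ concentrated near $\pm\omega_c$ gives none.

Let us apply these results to a wide band with constant $N$. Then $W_n=\omega_n+\gamma$ with $\gamma=\sigma(\pi N)$, and
\begin{equation}
2\xi K=\frac2\pi\,{\rm Im}\,\psi\!\left(\frac12+\frac{\gamma+i\xi}{2\pi T}\right)
=\int_0^\infty d\epsilon\,[A(\epsilon-\xi)-A(\epsilon+\xi)]\tanh\frac\epsilon{2T},
\label{wide}
\end{equation}
where $\psi$ is the digamma function and $A(\epsilon)=\gamma/\pi(\epsilon^2+\gamma^2)$. The integral is the form used in Ref.~\cite{KS}. Its bracket is positive for $\xi>0$, so $K$ decreases strictly with $T$, starting from $\arctan(\xi/\gamma)/\pi\xi$ at $T=0$. By Eq.~(\ref{lin}) it also decreases with $\gamma$. Conditions (\ref{nec}) and (\ref{suf}) then give $T_-(\gamma)\le T_c(\gamma)\le T_+(\gamma)$, where
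\begin{equation}
\frac{T_+}{T_{c0}}=\frac2{\pi^2}\,\psi'\!\left(\frac12+\frac{\gamma}{2\pi T_+}\right),\qquad
\frac2\pi\,{\rm Im}\,\psi\!\left(\frac12+\frac{\gamma+i\omega_c}{2\pi T_-}\right)=\tanh\frac{\omega_c}{2T_{c0}},
\label{env}
\end{equation}
and $T_\pm=0$ if the corresponding equation has no positive root. Letting $T\to0$, we obtain for the critical scattering rate
\begin{equation}
\omega_c\cot\left(\frac\pi2\tanh\frac{\omega_c}{2T_{c0}}\right)\le\gamma_c\le\frac4\pi\,T_{c0}.
\label{gc}
\end{equation}

Every intermediate value occurs. For $T_-<T<T_+$ the function $D$ is positive near $\xi=0$ and negative near $\omega_c$. We can therefore choose $u$ so that the integral in (\ref{sep}) vanishes, and for this kernel $T_c=T$. The same construction at $T=0$ gives any $\gamma_c$ strictly inside the interval (\ref{gc}).

The curve $T_+(\gamma)$ is the one found in Ref.~\cite{KSE} as the limit of infinite coupling. We see that this curve, and with it the ratio $4/\pi$ of Ref.~\cite{KS}, is an upper bound for all interactions at all couplings. In particular, $\psi''(\frac12)=-14\zeta(3)$ shows that $T_c$ always starts to fall at least as fast as $T_{c0}-14\zeta(3)\gamma/\pi^3$. The lower bound in (\ref{gc}) tends to $4T_{c0}/\pi$ for $\omega_c\ll T_{c0}$ and behaves as $\pi\omega_ce^{-\omega_c/T_{c0}}$ for $\omega_c\gg T_{c0}$.

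The lower bound also limits the statement \cite{KS,KSE} that odd pairing is suppressed faster than ordinary pairing is by magnetic impurities. The critical Abrikosov--Gor'kov pair-breaking rate is $0.88\,T_{c0}$ \cite{AG}. By Eq.~(\ref{gc}), every kernel with $\omega_c\le T_{c0}\ln5$ has the larger value $\gamma_c\ge T_{c0}\ln5/\sqrt3\approx0.93\,T_{c0}$. The separable model of Ref.~\cite{KS} has $u=\sin(\pi\xi/2\omega_c)$ and coupling constant $g=\lambda N$. Since $K_0$ decreases with $|\xi|$, its clean equation gives $1\ge(g/2)\tanh(\omega_c/2T_{c0})$. Hence $\omega_c\le T_{c0}\ln5$ for all $g\ge3$, and at these couplings the model tolerates a higher rate than the Abrikosov--Gor'kov one.

We turn to an arbitrary symmetric band, still within Eq.~(\ref{tm}). The damping now depends on frequency. We need only two properties of the $t$-matrix, which hold term by term and also in the Born and unitary limits:
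\begin{equation}
\sigma(\rho)/\rho\ \text{ is nonincreasing},\qquad \rho\,\sigma(\rho)\ \text{ is nondecreasing}.
\label{prop}
\end{equation}
Together they say that $\ln\sigma$ changes by no more than $\ln\rho$ does. The normal-state function $\rho_N(W)=\int d\xi\,NW/(W^2+\xi^2)$ has the same two properties as a function of $W$. So does the composition $\Gamma(W)=\sigma(\rho_N(W))$.

The normal-state equation reads $\omega=W[1-\Gamma(W)/W]$, and its right-hand side increases strictly wherever it is positive. It is positive at large $W$; in the unitary limit this requires only that there be fewer impurities than states. There is thus a unique solution $W(\omega)$, which increases with $\omega$, while $W(\omega)/\omega$ is nonincreasing. The self-consistent scattering rate at the Fermi level is $\gamma=W(+0)$. The product $W(W-\omega)=W\Gamma(W)$ is nondecreasing in $\omega$ and tends to $\gamma^2$ as $\omega\to0$. Therefore $W(W-\omega)\ge\gamma^2$, or
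\begin{equation}
\frac1{W^2(\omega)}\le h(\omega)\equiv\frac{\bigl(\sqrt{\omega^2+4\gamma^2}-\omega\bigr)^2}{4\gamma^4}.
\label{h}
\end{equation}
The function $h$ is convex, being the square of a positive convex function. Hence $h(\omega_n)$ does not exceed the mean of $h$ over $|\omega-\omega_n|\le\pi T$. With the substitution $\omega=x-\gamma^2/x$, for which $h=x^{-2}$, we find
\begin{equation}
2T\sum_{n\ge0}\frac1{W_n^2}\le2T\sum_{n\ge0}h(\omega_n)\le\frac1\pi\int_\gamma^\infty\frac{dx}{x^2}\left(1+\frac{\gamma^2}{x^2}\right)=\frac4{3\pi\gamma}.
\label{chain}
\end{equation}
Comparison with (\ref{nec}) shows that \emph{for any symmetric band, any interaction and any impurity strength, an instability at any temperature requires}
\begin{equation}
\gamma<\frac{16}{3\pi}\,T_{c0}\approx1.70\,T_{c0}.
\label{anyband}
\end{equation}

This constant cannot be lowered. Take Born scattering in a band of unit total weight contained in $|\xi|\le\omega_c$, and let $\omega_c\to0$ at fixed $T_{c0}$. Then $\rho_N\to1/W$, $\gamma^2\to cU^2$, and (\ref{h}) becomes an equality. The sufficient condition (\ref{suf}) tends to $2T\sum_nh(\omega_n)>1/4T_{c0}$. As $T\to0$ the left-hand side tends to $4/3\pi\gamma$. Any rate satisfying (\ref{anyband}) is thus compatible with an instability in a sufficiently narrow band.

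So far we have used the linearized equation. A finite gap can reduce the scattering, however, and one might expect a superconducting solution to survive beyond the linear threshold and disappear discontinuously. We now show that this does not happen: \emph{if Eqs.~(\ref{tm}) and (\ref{nl}) have an odd solution with $0<(\Delta,\Delta)<\infty$, then (\ref{inst}) holds at the same temperature.} For a clean system the corresponding statement is known \cite{HHSS}. There $K_\Delta\le K$ pointwise, which need not be true in the presence of impurities.

Put $a_n=W_n^2+\xi^2$ and $b_n=\tilde\omega_n^2+\xi^2+|\Delta|^2$, and use the trial function $\phi=K_\Delta\Delta$. The gap equation gives $(\phi,V\phi)=\int d\xi\,N|\Delta|^2K_\Delta$. The Cauchy--Schwarz inequality gives $K_\Delta^2/K\le2T\sum_na_n/b_n^2$. Hence
\begin{equation}
(\phi,V\phi)-(\phi,K^{-1}\phi)\ge2T\sum_{n\ge0}J_n,\qquad
J_n=\int d\xi\,N|\Delta|^2\,\frac{b_n-a_n}{b_n^2}.
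\label{J}
\end{equation}
The sum converges absolutely, because $a_n/b_n\le(W_n/\omega_n)^2\le(W_0/\omega_0)^2$. It is enough to prove that each $J_n$ is positive.

We drop the index $n$ and write $\delta=W^2-\tilde\omega^2$, so that $b-a=|\Delta|^2-\delta$. If $\delta\le0$, then $J>0$ at once. If $\delta>0$, we substitute $|\Delta|^2=(b-a)+\delta$ and use the identity $(b-a)/b^2=1/a-1/b-(b-a)^2/ab^2$. This gives
\begin{equation}
J=\int d\xi\,N\,\frac{(b-a)^2}{b^2}\,\frac{\tilde\omega^2+\xi^2}{a}
+\delta\left(\frac{\rho_N}{W}-\frac{\rho}{\tilde\omega}\right),
\label{Jid}
\end{equation}
where $\rho_N=\rho_N(W)$ and $\rho$ is the superconducting value from Eq.~(\ref{tm}). The first term is nonnegative. For the second, note that $\tilde\omega<W$ and self-consistency imply
\begin{equation}
\frac{\sigma(\rho)}{\tilde\omega}=1-\frac\omega{\tilde\omega}<1-\frac\omega W=\frac{\sigma(\rho_N)}W .
\label{sc}
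\end{equation}
Suppose $\rho>\rho_N$. Then $\rho\,\sigma(\rho)\ge\rho_N\sigma(\rho_N)$ by (\ref{prop}), and division by (\ref{sc}) gives $\rho\tilde\omega>\rho_NW$. This is impossible, since $\tilde\omega^2/b\le W^2/a$ at every $\xi$. Hence $\rho\le\rho_N$, and (\ref{prop}) gives $\sigma(\rho)/\rho\ge\sigma(\rho_N)/\rho_N$. Combined with (\ref{sc}), this yields $\rho/\tilde\omega<\rho_N/W$. The second term of (\ref{Jid}) is therefore positive, which completes the proof. The bound $T\le T_+$, the upper bound in (\ref{gc}) and the bound (\ref{anyband}) thus apply to all uniform odd solutions, including metastable ones.

In deriving the bounds, the oddness of the gap served only to remove the anomalous part of the self-energy and to preserve electron-hole symmetry. With $\int d\xi\,N$ replaced by a momentum sum, the same proofs apply to a $d$-wave or any other gap for which these two properties hold. The assumptions that remain are essential to the argument. Electron-hole asymmetry can mix the odd gap with an even one, which we have not considered. A retarded pairing interaction can raise $\gamma_c/T_{c0}$ \cite{RLSN}, and so can orbital structure or extended defects \cite{CB,HCKA,TFR}. The averaged equations also omit rare superconducting regions \cite{DK}. Finally, the upper bounds are approached at couplings for which BCS theory is only formal \cite{KSE}, although they hold at all weaker couplings as well.

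Kuchinskii and Sadovskii \cite{KS} argued against odd pairing in the cuprates on the grounds that superconductivity there survives up to $\gamma\sim E_F\gg T_{c0}$, while in their model it does not. The theoretical side of that argument is now independent of the model interaction. Within the $t$-matrix theory of a symmetric band, no static interaction, van Hove singularity, impurity strength or first-order transition lets odd pairing survive beyond $\gamma=16T_{c0}/3\pi$. For stronger disorder or local correlations, where a single scattering rate is no longer adequate, the instability is still subject to the criterion (\ref{nec}).

\begin{thebibliography}{99}
\bibitem{MA} F. Mila and E. Abrahams, Phys. Rev. Lett. {\bf 67}, 2379 (1991).
\bibitem{KS} E. Z. Kuchinskii and M. V. Sadovskii, JETP Lett. {\bf 57}, 515 (1993); cond-mat/9303032.
\bibitem{KSE} E. Z. Kuchinskii, M. V. Sadovskii and M. A. Erkabaev, JETP {\bf 77}, 692 (1993); cond-mat/9308013.
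\bibitem{KPS} E. Z. Kuchinskii, A. I. Posazhennikova and M. V. Sadovskii, cond-mat/9409018.
\bibitem{AG} A. A. Abrikosov and L. P. Gor'kov, Zh. Eksp. Teor. Fiz. {\bf 39}, 1781 (1960).
\bibitem{ABGH} H. Alloul, J. Bobroff, M. Gabay and P. J. Hirschfeld, Rev. Mod. Phys. {\bf 81}, 45 (2009).
\bibitem{Feh} R. Fehrenbacher, Phys. Rev. Lett. {\bf 77}, 1849 (1996); cond-mat/9512105.
\bibitem{Mar} A. M. Martin, G. Litak, B. L. Gy\"orffy, J. F. Annett and K. I. Wysoki\'nski, Phys. Rev. B {\bf 60}, 7523 (1999); cond-mat/9901159.
\bibitem{GKKR} A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. {\bf 68}, 13 (1996).
\bibitem{HHSS} C. Hainzl, E. Hamza, R. Seiringer and J. P. Solovej, Commun. Math. Phys. {\bf 281}, 349 (2008).
\bibitem{ILLZ} A. Ilyin, A. Laptev, M. Loss and S. Zelik, arXiv:1502.01572.
\bibitem{DSS} J. Ding, J. Song and R. Sun, arXiv:2107.09243.
\bibitem{RLSN} R. J. Radtke, K. Levin, H.-B. Sch\"uttler and M. R. Norman, Phys. Rev. B {\bf 48}, 653 (1993); cond-mat/9305037.
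\bibitem{CB} D. C. Cavanagh and P. M. R. Brydon, arXiv:2103.09447.
\bibitem{HCKA} S. C. Holb{\ae}k, M. H. Christensen, A. Kreisel and B. M. Andersen, arXiv:2601.20937.
\bibitem{TFR} Y. Tsur, M. H. Fischer and J. Ruhman, arXiv:2604.11738.
\bibitem{DK} J. F. Dodaro and S. A. Kivelson, arXiv:1807.10771.
\end{thebibliography}

\end{document}
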